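\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\oo}{\mathfrak o}\newcommand{\pp}{\mathfrak p}
\newcommand{\g}{\mathfrak g}\newcommand{\dd}{\mathfrak d}
\newcommand{\lf}{\mathfrak l}\newcommand{\s}{\mathfrak s}
\newcommand{\tf}{\mathfrak t}\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathbf G}\newcommand{\B}{\mathbf B}\newcommand{\T}{\mathbf T}
\newcommand{\U}{\mathbf U}\newcommand{\X}{\mathbf X}
\newcommand{\K}{\mathbb K}\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\gr}{gr}
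\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\np}{par}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}

\title[Poincar\'e series of principal series]{Poincar\'e series of principal series and multiplicities in representations of compact $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\G$ be a simple Chevalley group and $\oo$ a compact DVR of characteristic $0$. We study the Poincar\'e series of the total dimension of the intertwining algebras of the principal series of $\G(\oo/\pp^r)$. Its abscissa of convergence is shown to be $(\dim\G+\operatorname{rk}\G)/8$ in types $B_n$, $C_n$ ($n\ge3$), $D_{2n}$, $G_2$, $F_4$, $E_7$, $E_8$, and $n^2/8$ for $\mathrm{SL}_n$ with $n\ge12$ even, in every residue characteristic. The method requires neither a classification of orbits nor smoothness of rank-loci.

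It also bounds the sum of the squared multiplicities of the $K$-types of level at most $r$ in any irreducible smooth representation of a simple $p$-adic group. The exponent obtained is optimal up to a term linear in the rank.
\end{abstract}
\maketitle

\section{Introduction}
Let $\oo$ be a compact discrete valuation ring of characteristic $0$, with maximal ideal $\pp$, residue cardinality $q$ and field of fractions $F$. Put $\oo_r=\oo/\pp^r$. Let $\G$ be a Chevalley group scheme with irreducible root system $\Phi$, and let $\B=\T\U$ be a Borel subgroup. The \emph{principal series} of $\G(\oo_r)$ are the representations induced to it from $\B(\oo_r)$ by the characters $\chi$ of $\T(\oo_r)$. This paper concerns the growth of
\[
b_r(\G)=\sum_{\chi}\dim\End_{\G(\oo_r)}\bigl(\Ind_{\B(\oo_r)}^{\G(\oo_r)}\chi\bigr),
\]
the sum of the squares of all multiplicities in all principal series. The Bruhat decomposition computes $b_1(\G)$. For $r>1$ the double cosets acquire moduli, and they have been classified only in small rank.

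\begin{defn}
We denote by $\alpha(\G,\oo)=\limsup_r r^{-1}\log_q b_r(\G)$ the abscissa of convergence of the Poincar\'e series $\sum_{r\ge1}b_r(\G)q^{-rs}$.
\end{defn}

\subsection{Main results}
Write $d$, $\rho$ and $h$ for the dimension, rank and Coxeter number of $\G$, so that $|\Phi|=h\rho=d-\rho$. Put
\[
\beta(\Phi)=\begin{cases}\rho&\text{if }h\le6,\\ n^2/8&\text{if }\Phi=A_{n-1}\text{ and }n\ge12,\\ (d+\rho)/8&\text{otherwise.}\end{cases}
\]
Define $\mu(\Phi)$ by the following table.
\[
\begin{array}{c|cccccccc}
\Phi&A_{n-1}&B_n,\,C_n&D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
\mu(\Phi)&\lfloor n^2/4\rfloor&n(n+1)/2&\lfloor n^2/2\rfloor&4&14&20&35&64
\end{array}
\]

\subsubsection{Principal series}
\begin{main}\label{A}
For every $\oo$,
\[
\max\{\rho,\mu(\Phi)/2\}\le\alpha(\G,\oo)\le\beta(\Phi).
\]
The bounds coincide in the following cases, and $r^{-1}\log_qb_r(\G)$ then converges.
\[
\begin{array}{ll}
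\toprule
\Phi&\alpha(\G,\oo)\\ \midrule
\text{any type with }h\le6&\rho\\
A_{n-1},\ n\ge12\text{ even}&n^2/8\\
B_n,\ C_n,\ n\ge3&n(n+1)/4\\
D_n,\ n\ge4\text{ even}&n^2/4\\
F_4,\ E_7,\ E_8&7,\ 35/2,\ 32\\ \bottomrule
\end{array}
\]
\end{main}
In the two remaining infinite families the bounds differ by $1/8$ (type $A_{n-1}$ with $n\ge13$ odd) and by $1/4$ (type $D_n$ with $n$ odd). There are about $q^{\rho r}$ characters $\chi$. So the average dimension of an intertwining algebra grows subexponentially in $r$ when $h\le6$, and exponentially when $h\ge8$.

\subsubsection{Restrictions of smooth representations}
Let $\mathbf H\subseteq\mathrm{GL}_N$ be a connected absolutely almost simple $F$-group with absolute root system $\Phi$, not necessarily split. Let $K\subseteq\mathrm{GL}_N(\oo)$ be a compact open subgroup of $\mathbf H(F)$, with principal congruence subgroups $K_r$.

\begin{main}\label{B}
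Let $V$ be an irreducible smooth complex representation of $\mathbf H(F)$ and let $\varepsilon>0$. There is a constant $C$ such that, for all $r$,
\[
\sum_{\tau\in\operatorname{Irr}(K/K_r)}[V:\tau]^2\le C\,q^{(\beta(\Phi)+\varepsilon)r}.
\]
If $\mathbf H=\G$, $K=\G(\oo)$ and $V$ is an unramified principal series, then the left-hand side is at least $q^{(\mu(\Phi)-\rho)\lfloor r/2\rfloor}$.
\end{main}
In the last case the sum counts the double cosets $\B(\oo_r)\backslash\G(\oo_r)/\B(\oo_r)$. Their growth exponent is therefore $d/8+O(\rho)$, about a quarter of that of the flag variety.

\subsection{Background and motivation}
The representation zeta functions of compact $p$-adic groups were studied by Larsen and Lubotzky \cite{LL}, and expressed as Poincar\'e series of commutator matrices by Avni, Klopsch, Onn and Voll \cite{AKOV}. Zordan \cite{Z} identifies the conormal space of a rank-locus with the derived algebra of the kernel of the commutator matrix. He deduces a formula for the abscissa when the rank-loci are geometrically smooth, which covers $\mathrm{SL}_4(\oo)$. In large rank the published results are bounds, notably those of \cite{LL} and \cite{AA}.

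Our aim is to compute such abscissae in unbounded rank. We achieve this for the series above. We do \emph{not} determine the abscissa of the representation zeta function of $\G(\oo)$ itself. That function weighs an orbit by its size instead of its level, which adds to Proposition~\ref{var} a term that we cannot estimate sharply.

The restriction of principal series to $\mathrm{GL}_n(\oo)$ is described by Casselman \cite{C} for $n=2$, and by Campbell and Nevins \cite{CN} and Onn and Singla \cite{OS} for $n=3$. Onn, Prasad and Vaserstein \cite{OPV} determine when the Borel double cosets of $\mathrm{GL}_n(\oo_r)$ depend on the ring, and estimate their growth for $n=3$. Rationality of the corresponding zeta functions for Chevalley groups is proved in \cite{BDOP}. Other zeta functions of multiplicities are studied in \cite{KK}. We know of no earlier determination of the exponents in Theorems~\ref{A} and~\ref{B} in large rank, even to leading order.

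\subsection{Techniques and main technical result}\label{tech}
Let $\mathbf Q=\{(b,b')\in\B\times\B\mid b\U=b'\U\}$ and $\X=(\G\times\G)/\mathbf Q$. This is a smooth scheme of relative dimension $d$, and a $\T$-torsor over $(\G/\B)^2$. As $b_r(\G)$ is the dimension of the algebra of $\G(\oo_r)\times\T(\oo_r)$-endomorphisms of $\mathbb C[\G(\oo_r)/\U(\oo_r)]$,
\begin{equation}\label{orbits}
b_r(\G)=|\G(\oo_r)\backslash\X(\oo_r)|,
\end{equation}
where $\G$ acts diagonally. Let $\g$ be the Lie algebra of $\G$ and $\kappa$ its Killing form.

We measure families of orbits by differentiating a generic point. Let $k\supseteq\overline F$ be algebraically closed and of finite transcendence degree. Let $\K$ be the field of Puiseux series in $t$ over $k$, with valuation $v$ and valuation ring $R$. Let $\Theta$ be the $R$-module generated by $t\,d/dt$ and by $\Der(k/\overline F)$, acting on coefficients. Thus $v(\theta a)\ge v(a)$ for $\theta\in\Theta$ and $a\in\K$. For $N\in\Q_{>0}$ put
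\[
\dd_N=\{(Y,Y')\in\g_R\oplus\g_R\mid Y'-Y\in t^N\g_R\}.
\]
This lattice is $\Theta$-stable.

\begin{defn}
Let $x\in\X(\K)$ have stabilizer $\mathfrak q_x\subseteq\g_\K^2$. Let $M_N$ be the image of $\dd_N$ in the tangent space $\g_\K^2/\mathfrak q_x$, and let $\Theta x$ be the module of derivatives of $x$. The \emph{number of parameters} of $x$ at level $N$ is
\[
\np(x,N)=[M_N+\Theta x:M_N],
\]
where $[M':M]$ is the valuation of the determinant of an inclusion of lattices. It is unchanged when $k$ is enlarged.
\end{defn}

\begin{main}\label{C}
For all $k$, $x$ and $N$ we have $\np(x,N)\le\beta(\Phi)N$.
\end{main}

We first show that $\np(x,N)/N$ attains its maximum. We then move a maximizing point a small distance in the Bruhat--Tits building, which gives an inequality for a Lagrangian subalgebra $\lf$ of $\g[\epsilon]/(\epsilon^2)$. The main idea is to let a \emph{generic} element of $\lf$ choose the direction. The variation of this direction contributes further parameters, and these cancel all the terms that depend on the unknown shape of $\lf$.

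Several ingredients are borrowed. The passage from counting points to singularities goes back to Igusa \cite{I} and was applied to representation growth in \cite{AKOV,AA}. Lemma~\ref{norm} is the analogue of Zordan's description of the conormal space. Lagrangian subalgebras and their degenerations come from Drinfeld's theory, see \cite{EL}. The filtration in Section~\ref{gen} is that of Moy and Prasad \cite{MP}, and root valuations are used as in \cite{GKM}.

\subsection{Organization of the paper}
Part~1 proves Theorem~\ref{C}, with one section for each of the three steps just described. Part~2 deduces Theorems~\ref{A} and~\ref{B}.

\subsection{Notation}
We write $j^+=\max\{j,0\}$ and $j^-=\max\{-j,0\}$. The Lie algebra of $\T$ is $\mathfrak h$, and $\varphi$ is Euler's function. An element of a lattice is \emph{generic} if its coordinates in a basis are new indeterminates. The field $k$ is tacitly enlarged to contain them.

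\part{Numbers of parameters}

\section{An extremal point}
Let $Z$ be a smooth irreducible $\overline F$-variety. For $z\in Z(R)$ let $J(z)$ be the index of $\Theta z$ in the tangent lattice at $z$, with $J(z)=\infty$ if $\Theta z$ has smaller rank. Let $I$ be a non-zero proper ideal sheaf on $Z$. Fix a log resolution of $I$, with divisors $D_i$. Put $N_i=\ord_{D_i}I$, let $A_i-1$ be the order of the Jacobian along $D_i$, and let $c(I)=\min_{N_i>0}A_i/N_i$ be the log canonical threshold.

\begin{lem}\label{lct}
\begin{enumerate}
\item For all $z\in Z(R)$ we have $J(z)\ge c(I)\,v(I(z))$.
\item For each $i$ there are $k$ and $z\in Z(R)$ such that $J(z)=A_i$ and $v$ induces $\ord_{D_i}$ on the function field of $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $J(z)$ is finite, then $z$ lies in no proper closed subvariety, so it lifts to an $R$-point of the resolution. Choose local coordinates $z_i$ near the reduction of the lift, adapted to the divisors. Since $\theta z_i\in z_iR$, the chain rule gives $J(z)\ge\sum A_iv(z_i)$, while $v(I(z))=\sum N_iv(z_i)$.

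(2) Take adapted coordinates at the generic point of $D_i$. Identify the completed local ring with $k_0[[t]]$, where $t$ is the equation of $D_i$ and the other coordinates form a transcendence basis of $k_0$. Take $k=\overline{k_0}$.
\end{proof}

From now on $I$ is the ideal on $\X\times\g$ defined by $Y\cdot x=0$, where $Y\cdot x$ is the tangent vector given by the diagonal action. Put $\beta^*=d-c(I)$.

For $g\in\G(k)$ and $Z\in\g_k$ consider
\begin{equation}\label{lift}
f=(g,\,g\exp(t^NZ))\in\G(R)^2.
\end{equation}
Such an element preserves $\dd_N$, and $(\theta f)f^{-1}\in\dd_N$ for all $\theta\in\Theta$.

\begin{prop}\label{ext}
We have $\np(x,N)\le\beta^*N$ for all $k,x,N$, with equality for some $k,x,N$.
\end{prop}
\begin{proof}
For $x\in\X(R)$ let $M_0$ be the tangent lattice, and put $\mathfrak e=\{Y\in\g_R\mid Y\cdot x\in t^NM_0\}$. Then $M_N=\g_R\cdot x+t^NM_0$, so
\begin{equation}\label{index}
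[M_0:M_N]+[\g_R:\mathfrak e]=dN.
\end{equation}

Let $x\in\X(\K)$ be arbitrary. As $(\G/\B)^2$ is proper, $x\tau\in\X(R)$ for some $\tau\in\T(\K)$. The action of $\T$ commutes with that of $\G^2$, and it changes derivatives by elements of $\mathfrak h_R$. Multiply $\tau$ by a generic point of $\T$. The new derivations produce all of $\mathfrak h_R$, so $\np(x\tau,N)\ge\np(x,N)$. We may thus assume that $x\in\X(R)$.

Next replace $x$ by $fx$, with $g$ and $Z$ in \eqref{lift} generic. The new derivations produce all of $\dd_N$. Hence $\np(x,N)$ is unchanged, and now $\Theta x\supseteq M_N$. Finally let $Y$ be generic in $\mathfrak e$. The module $\Theta(x,Y)$ projects onto $\Theta x$ and contains $0\oplus\mathfrak e$. By Lemma~\ref{lct}(1) and \eqref{index},
\[
c(I)N\le J(x,Y)\le dN-\np(x,N).
\]

For equality, apply Lemma~\ref{lct}(2) to a divisor computing $c(I)$, and put $N=N_i$. We obtain $(x,Y)$ with $Y\in\mathfrak e$ and $J(x,Y)=c(I)N$. If $\theta x=0$, then differentiating $Y\cdot x\in t^NM_0$ gives $\theta Y\in\mathfrak e$. Therefore
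\[
c(I)N\ge[M_0:\Theta x]+[\g_R:\mathfrak e]\ge dN-\np(x,N).\qedhere
\]
\end{proof}

\section{Reduction to the residue field}
Fix $k,x,N$ with $\np(x,N)=\beta^*N$. The map $(Y,Y+t^NZ)\mapsto\overline Y+\epsilon\overline Z$ identifies the Lie algebra $\dd_N\otimes_Rk$ with $\dd=\g_k[\epsilon]/(\epsilon^2)$. Let $\lf\subseteq\dd$ be the reduction of the direct summand $\mathfrak q_x\cap\dd_N$. Then $M_N\otimes_Rk=\dd/\lf$.

The space $\mathfrak q_x$ is Lagrangian for the form $t^{-N}(-\kappa\oplus\kappa)$. This form is perfect on $\dd_N$, and reduces to
\[
\langle Y,Z\rangle=\text{the coefficient of $\epsilon$ in }\kappa(Y,Z).
\]
So $\lf$ is a Lagrangian subalgebra of $\dd$.

Choose a basis $(w_i)$ of $M_N$ such that $M_N+\Theta x=\bigoplus t^{-a_i}Rw_i$, with $a_i\ge0$. Let $\s\subseteq\dd$ be the preimage of the span of those $\overline w_i$ for which $a_i>0$.

\begin{lem}\label{norm}
$[\s,\lf]\subseteq\lf$.
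\end{lem}
\begin{proof}
Let $Y\in\mathfrak q_x\cap\dd_N$. For $\theta\in\Theta$ we have $[\theta x,Y]\equiv\theta Y$ modulo $\mathfrak q_x$, and $\theta Y\in\dd_N$. Hence $[M_N+\Theta x,Y]\subseteq M_N$, and so $[w_i,Y]\in t^{a_i}M_N$.
\end{proof}

The \emph{weight} of a subspace $W$ of a finite-dimensional space with a decreasing filtration is $\wt W=\sum_jj\dim\gr^jW$. Given a basis adapted to the filtration, it is the least total degree of a non-zero Pl\"ucker coordinate of $W$.

Let $k'\supseteq k$ be algebraically closed of finite transcendence degree, and extend scalars to $k'$. Let $\xi$ be a rational cocharacter of $\T$, with eigenspaces $\g_i$, and give $\epsilon^a\g_i$ the degree $a+i$. For $\overline f\in\G(k'[\epsilon]/(\epsilon^2))$, filter $\dd$ by the images under $\Ad\overline f$ of the parts of degree at least $j$. Give $\dd/\lf$ the quotient filtration, and put
\[
\mathfrak v=\{(\partial\overline f)\overline f^{-1}\mid\partial\in\Der(k'/k)\}\subseteq\dd.
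\]

\begin{prop}\label{var}
If $\s'$ is a subspace with $\s\subseteq\s'\subseteq\s+\mathfrak v$, then $\beta^*\le\wt(\s'/\lf)$.
\end{prop}
\begin{proof}
Write $\overline f=g\exp(\epsilon Z)$ and let $f$ be as in \eqref{lift}. For small rational $\eta>0$ consider the point $x_\eta=t^{\eta\xi}f^{-1}x$ at level $N-\eta$. Identify its tangent space with that of $x$ by translation, and call its lattice $M^\eta$.

As $Y$ runs through a homogeneous basis of $\g$, the vectors $(Y,Y)$ and $(0,t^NY)$ form a basis $(e_a)$ of $\dd_N$. Let $j_a$ be the degree of the reduction of $e_a$, and $u_a$ the image of $\Ad(f)e_a$ in $M_N$. Then $M^\eta$ is spanned by the $t^{-\eta j_a}u_a$. Select among the $u_a$ a basis of $M_N$ whose reduction is adapted to the filtration of $\dd/\lf$. When another $u_b$ is expanded in it, the coefficients of the $u_a$ with $j_a<j_b$ have positive valuation. So for small $\eta$ the selected $t^{-\eta j_a}u_a$ form a basis of $M^\eta$.

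Up to multiples of $\Ad(f)(\xi,\xi)$, whose image lies in $M^\eta$, the derivatives of $x_\eta$ form the module
\[
W=\{\theta x-(\theta f)f^{-1}\mid\theta\in\Theta\}.
\]
We have $W+M_N=\Theta x+M_N$. Hence for $a_i>0$ the module $W$ contains a vector $t^{-a_i}w_i'$ with $w_i'\in M_N$ and $\overline w_i'=\overline w_i$. It also contains lifts to $M_N$ of the elements of $\mathfrak v$, because $\Der(k'/k)$ kills $x$. So some exterior product of vectors in $W$ equals $t^{-\beta^*N}\omega$, where $\omega\in\bigwedge M_N$ reduces to a Pl\"ucker vector of $\s'/\lf$.

With respect to $M^\eta$, the valuation of $\omega$ is at most $\eta\wt(\s'/\lf)$. By Proposition~\ref{ext},
\[
\beta^*(N-\eta)\ge\np(x_\eta,N-\eta)=[M^\eta+W:M^\eta]\ge\beta^*N-\eta\wt(\s'/\lf).\qedhere
\]
\end{proof}

\section{A generic element}\label{gen}
\subsection{Choice of the filtration}
Let $\cL\subseteq\cS\subseteq\g_k[[\epsilon]]$ be the preimages of $\lf\subseteq\s$. Choose a topological $k$-basis $Y_1,Y_2,\dots$ of $\cL$ and indeterminates $y_1,y_2,\dots$. Let $k'$ be an algebraic closure of $k(y_1,y_2,\dots)$, and put
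\[
\pi=\sum_iy_iY_i,\qquad\partial_i=\partial/\partial y_i.
\]
We work in $\widehat\g=\g_{k'}((\epsilon))$ and extend $\cL$ and $\cS$ accordingly. Then $[\pi,\cS]\subseteq\cL$, and $\cL$ is its own orthogonal in $\widehat\g$ for $\langle\, ,\rangle$. The data to which we apply Proposition~\ref{var} will be algebraic over finitely many $y_i$, so the infinite transcendence degree is harmless.

As $\cL\supseteq\epsilon^2\g[[\epsilon]]$, the element $\pi$ is regular semisimple. Let $\tf$ be its centralizer and $\m=[\pi,\widehat\g]$. The torus with Lie algebra $\tf$ splits over some $k'((\epsilon^{1/e}))$, and the Galois group fixes a rational point of its apartment. For a tamely ramified extension, the Galois-fixed points of the building form the building over the base field (Rousseau's theorem, see \cite{P}). Moreover $\G(k'[[\epsilon]])$ moves any point of the latter into the standard apartment. After enlarging $e$ we can therefore write
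\begin{equation}\label{diag}
\pi=\Ad(g)\gamma,\qquad g=f\epsilon^{-\xi}u,
\end{equation}
with $f\in\G(k'[[\epsilon]])$, a rational cocharacter $\xi$ of $\T$, $u\in\G(k'[[\epsilon^{1/e}]])$ and $\gamma\in\mathfrak h_{k'}[[\epsilon^{1/e}]]$. Define
\[
\Fil^j=\{Y\in\widehat\g\mid\ord_\epsilon\Ad(g)^{-1}Y\ge j\},\qquad\ell_\alpha=\ord_\epsilon\alpha(\gamma)\ge0\quad(\alpha\in\Phi).
\]
This induces on $\dd$ the filtration attached to $\xi$ and $\overline f=f\bmod\epsilon^2$.

Grouping the root spaces by the value of $\ell_\alpha$ gives a decomposition $\widehat\g=\tf\oplus\bigoplus_\ell\m_\ell$. It is orthogonal and compatible with the filtration. The map $\ad\pi$ sends $\Fil^j\m_\ell$ isomorphically onto $\Fil^{j+\ell}\m_\ell$, and $\langle\, ,\rangle$ pairs $\gr^j$ perfectly with $\gr^{1-j}$.

A generator of the Galois group acts through an element $w$ of the Weyl group, which preserves the function $\alpha\mapsto\ell_\alpha$. For a suitable choice of roots of unity, $\gr^j\tf$ is the eigenspace of $w$ on $\mathfrak h$ for the root of unity with argument $j\bmod1$. The subspaces
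\[
\mathfrak z_j=\{H\in\mathfrak h\mid\alpha(H)=0\text{ whenever }\ell_\alpha>j\}
\]
are rational, $w$-stable and increasing in $j$, and they vanish for $j<0$. Put $n_j=\dim\gr^j\tf$ and $r_j=\dim(\gr^j\tf\cap\mathfrak z_j)$.

\begin{lem}\label{generic}
\begin{enumerate}
\item The projection of $\gr^j\cL$ to $\gr^j\tf$ has dimension at most $r_j$.
\item Let $\mathcal V$ be the span of the $(\partial_if)f^{-1}$. Then $\pr_\m(\mathcal V+\Fil^0)\supseteq(\ad\pi)^{-1}\pr_\m\cL$, the inverse being taken on $\m$.
\end{enumerate}
\end{lem}
\begin{proof}
Differentiating \eqref{diag} gives
\[
Y_i=[(\partial_ig)g^{-1},\pi]+\Ad(g)\partial_i\gamma.
\]
These are the components of $Y_i$ in $\m$ and in $\tf$. Since $\ord_\epsilon\alpha(\partial_i\gamma)\ge\ell_\alpha$, we get (1). The difference $(\partial_ig)g^{-1}-(\partial_if)f^{-1}=\Ad(g)(u^{-1}\partial_iu)$ has non-negative degree, which gives (2).
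\end{proof}

\subsection{The weight estimate}
\begin{prop}\label{weight}
We have
\[
\beta^*\le\frac12\sum_{\alpha\in\Phi}\ell_\alpha(1-\ell_\alpha)+\frac14n_{1/2}+\sum_{0\le j<1/2}\bigl(jn_j+(1-2j)r_j\bigr).
\]
\end{prop}
\begin{proof}
For a subspace $\mathcal M$ lying between two steps of the filtration, put
\[
E^-(\mathcal M)=\int_{-\infty}^0\dim\frac{\mathcal M}{\mathcal M\cap\Fil^j}\,dj,\qquad
E^+(\mathcal M)=\int_0^\infty\dim\frac{\Fil^j}{\mathcal M\cap\Fil^j}\,dj,
\]
and $E=E^-+E^+$. Form $\cS'$ by adding to $\cS$ a maximal set of vectors in $\mathcal V$ that is independent modulo $\cS+\Fil^0$. Then
\[
\cS'\cap\Fil^0=\cS\cap\Fil^0,\qquad\cS'+\Fil^0\supseteq\mathcal V.
\]
By Proposition~\ref{var},
\begin{equation}\label{E}
\beta^*\le\wt(\cS'/\cL)=E(\cL)-E^-(\cS')-E^+(\cS).
\end{equation}

\emph{Step 1: leading terms.} Choose a topological basis $(e_a)$ of $\widehat\g$ adapted to the filtration and to the decomposition. Let $j_a$ be the degree of $e_a$. Put $\ell_a=\ell$ if $e_a\in\m_\ell$, and $\ell_a=1/2$ if $e_a\in\tf$. Order the indices by increasing $j_a$, breaking ties by decreasing $\ell_a$. Let $\Lambda$ be the set of indices that occur as the first non-zero coordinate of an element of $\cL$. Then $\cL$ projects isomorphically onto the coordinates in $\Lambda$, and
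\[
E(\cL)=\sum_{a\in\Lambda}j_a^-+\sum_{a\notin\Lambda}j_a^+.
\]

The vectors $e_a'=(\ad\pi)^{-1}e_a$ with $e_a\in\m$ form an adapted basis of $\m$, with degrees $j_a-\ell_a$. By Lemma~\ref{generic}(2), the space $\cS'+\Fil^0$ projects onto the $e'$-coordinates indexed by $\Lambda$. Since $[\pi,\cS]\subseteq\cL$, the span of the $e_a'$ with $a\notin\Lambda$ meets $\cS$ trivially. Hence
\[
E^-(\cS')\ge\sum_{a\in\Lambda,\ e_a\in\m}(j_a-\ell_a)^-,\qquad
E^+(\cS)\ge\sum_{a\notin\Lambda,\ e_a\in\m}(j_a-\ell_a)^+.
\]

Let $H_c(j)$ be $0$, $1/2$ or $1$ according as $j<c$, $j=c$ or $j>c$. Put $\delta_a=1_\Lambda(a)-H_{1/2}(j_a)$, which vanishes for almost all $a$. Substituting in \eqref{E} and using $j^-=j^+-j$, we obtain $\beta^*\le S_1+S_2+S_3-S_4$, where
\begin{align*}
S_1&=\sum_{e_a\in\m}\bigl(j_a^+-(j_a-\ell_a)^+-\ell_aH_{1/2}(j_a)\bigr),&
S_2&=\sum_{e_a\in\tf}\bigl(j_a^+-j_aH_{1/2}(j_a)\bigr),\\
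S_3&=\sum_{e_a\in\tf}\bigl(\tfrac12-j_a\bigr)\delta_a,&
S_4&=\sum_a\ell_a\delta_a.
\end{align*}
Directly, $S_2=\frac14n_{1/2}+\sum_{0\le j<1/2}jn_j$.

\emph{Step 2: the sum $S_1$.} The function $j\mapsto\dim\gr^j\m_\ell$ has periods $1$ and $\ell$ and is symmetric about $1/2$. So it is also symmetric about $\ell/2$. The compactly supported function $j^+-(j-\ell)^+-\ell H_{\ell/2}(j)$ is odd about $\ell/2$, and so contributes nothing. What remains is $\ell$ times the signed number of degrees between $\ell/2$ and $1/2$, with the endpoints counted half. Both endpoints are centres of symmetry, so this number is $(1-\ell)/2$ times the number of degrees per unit interval. The latter is the number of roots with $\ell_\alpha=\ell$. Thus $S_1=\frac12\sum_\alpha\ell_\alpha(1-\ell_\alpha)$.

\emph{Step 3: the sum $S_3$.} Since $\cL=\cL^\perp$, the spaces $\gr^j\cL$ and $\gr^{1-j}\cL$ are each other's annihilators. Let $j<1/2$. By Lemma~\ref{generic}(1), at most $r_j$ basis vectors of $\tf$ of degree $j$ have their index in $\Lambda$. Dually, $\gr^{1-j}\cL\cap\gr^{1-j}\tf$ has codimension at most $r_j$ in $\gr^{1-j}\tf$. So at most $r_j$ basis vectors of $\tf$ of degree $1-j$ have their index outside $\Lambda$. Hence $S_3\le\sum_{0\le j<1/2}(1-2j)r_j$.

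\emph{Step 4: the sum $S_4$.} Fix $\lambda>0$. Let $W_j\subseteq\gr^j\widehat\g$ be spanned by the basis vectors with $\ell_a\ge\lambda$, and let $P_j$ be the projection of $\gr^j\cL$ to $W_j$. By the choice of ordering, $\dim P_j$ is the number of $a\in\Lambda$ with $j_a=j$ and $\ell_a\ge\lambda$. The annihilator of $P_j$ in $W_{1-j}$ annihilates $\gr^j\cL$. It therefore lies in $\gr^{1-j}\cL$, and so in $P_{1-j}$. Thus $\dim P_j+\dim P_{1-j}\ge\dim W_j$ for all $j$, which gives $\sum_{\ell_a\ge\lambda}\delta_a\ge0$. Integrating over $\lambda$ gives $S_4\ge0$.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
By Proposition~\ref{ext} we must show that $\beta^*\le\beta(\Phi)$. Decompose $\mathfrak h$ into irreducible rational $w$-modules $V$, in such a way that each $\mathfrak z_j$ is a sum of some of them. Let $\lambda_V$ be the least $j$ with $V\subseteq\mathfrak z_j$, and put $\tau_V=(\frac12-\lambda_V)^+$.

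The roots with $\ell_\alpha>j$ form a Levi subsystem of rank $\rho-\dim\mathfrak z_j$, whose components have Coxeter number at most $h$. So at least $h\dim\mathfrak z_j$ roots satisfy $\ell_\alpha\le j$. As $\frac12\ell(1-\ell)=\frac18-\frac12(\frac12-\ell)^2$, Proposition~\ref{weight} gives
\begin{equation}\label{sum}
\beta^*\le\frac{|\Phi|}8+\sum_V\Bigl(a_V+c_V-\frac h2\tau_V^2\dim V\Bigr).
\end{equation}
Here $a_V$ and $c_V$ are the contributions of $V$ to $S_2$ and to $\sum(1-2j)r_j$. Let $m$ be the order of $w$ on $V$, so that $\dim V=\varphi(m)$.
\begin{itemize}
\item If $m=1$, then $a_V=0$. Also $c_V=1$ if $\tau_V=1/2$, and $c_V=0$ otherwise.
\item If $m=2$, then $a_V=1/4$ and $c_V=0$.
\item If $m\ge3$, let $\Sigma$ be the set of the $\varphi(m)/2$ numbers $\sigma=\frac12-j$, where $j\in(0,\frac12)$ has exact denominator $m$. Then
\[
a_V=\frac{\dim V}4-\sum_{\sigma\in\Sigma}\sigma,\qquad c_V=\sum_{\sigma\in\Sigma,\ \sigma\le\tau_V}2\sigma.
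\]
\end{itemize}

\subsubsection{The general bound}
We claim that
\begin{equation}\label{claim}
a_V+c_V-3\tau_V^2\dim V\le\tfrac14\dim V.
\end{equation}
This is immediate for $m\le2$. For $m\ge3$, with $\tau=\tau_V$, it reads
\[
\sum_{\sigma\le\tau}\sigma\le\sum_{\sigma>\tau}\sigma+6\tau^2|\Sigma|.
\]
If $\tau\ge1/6$, it holds because $\tau\le6\tau^2$. Let $\tau<1/6$. If $m$ is odd, then $\sigma\mapsto\frac12-2\sigma$ injects $\Sigma\cap(0,\tau]$ into $\Sigma\cap(\tau,\frac12)$. If $4$ divides $m$, then so does $\sigma\mapsto\frac12-\sigma$. If $m\equiv2\bmod4$, then $\Sigma$ consists of the fractions in $(0,\frac12)$ with exact denominator $m/2$, which is odd. Split $\Sigma\cap(0,\tau]$ into maximal chains $\sigma,2\sigma,\dots,2^i\sigma$. The sum of such a chain is less than $2^{i+1}\sigma\in\Sigma\cap(\tau,\frac12)$, and different chains give different such elements. This proves \eqref{claim}.

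For $h\ge6$, \eqref{sum} and \eqref{claim} give $\beta^*\le|\Phi|/8+\rho/4=(d+\rho)/8$. For $h<6$ we must add at most $(6-h)\rho/8$, and we get $\beta^*\le\rho$. The two bounds agree for $h=6$.

\subsubsection{Type $A_{n-1}$ with $n\ge12$}
Here $h=n$, and $w$ is a permutation of $n$ letters, so $m\le n$. A cycle of length $l$ contributes $l/8$ to $S_2$ if $l$ is even, and $(l^2-1)/8l$ if $l$ is odd. Hence $|\Phi|/8+\sum a_V\le n^2/8$. It remains to check that $c_V\le\frac n2\tau_V^2\varphi(m)$, which is clear for $m\le2$.

Let $m\ge3$. The terms of $c_V$ are distinct fractions $i/m$ with $i\equiv m\bmod2$ and $0<i\le2m\tau_V$. So $c_V\le4m\tau_V^2$ for odd $m$, and $c_V\le2m\tau_V^2$ for even $m$. We thus need $n\varphi(m)\ge8m$ and $n\varphi(m)\ge4m$ respectively. These follow from $n\ge m$ unless $m\in\{3,5,7,9\}$ or $m\in\{4,6\}$, and in those cases they follow from $n\ge12$. This proves Theorem~\ref{C}.\qed

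\part{Multiplicities}

\section{Proof of Theorem~\ref{A}}
\subsection{Upper bound}
We use the following elementary estimate. If $A_i>0$, $N_i\ge0$ and $A_i\ge cN_i$ for all $i$, then for $0<\varepsilon<c$,
\begin{equation}\label{mono}
\int_{\{z\in\oo^l\,\mid\,\prod|z_i|^{N_i}\le q^{-r}\}}\prod_i|z_i|^{A_i-1}\,dz\ll q^{-(c-\varepsilon)r}.
\end{equation}
Indeed $\prod|z_i|^{A_i-1-(c-\varepsilon)N_i}$ is integrable.

Fix a large $m$, and let $\G^m(\oo)=\exp(\pp^m\g(\oo))$. For $r\ge m$ and $Y\in\pp^m\g(\oo)$, the element $\exp Y$ fixes $x\in\X(\oo_r)$ if and only if $Y\cdot x\equiv0\bmod\pp^r$. This is seen by translating $x$ to the base point under $\G(\oo)^2$. By \eqref{orbits} and Burnside's lemma for $\G^m(\oo)$,
\[
b_r(\G)\ll q^{dr}\operatorname{vol}\{(x,Y)\in\X(\oo)\times\g(\oo)\mid Y\cdot x\equiv0\bmod\pp^r\}.
\]
Take a log resolution of $I$ over $F$, and cover the preimage of $\X(\oo)\times\g(\oo)$ by finitely many charts. By \eqref{mono} the volume is $\ll q^{-(c(I)-\varepsilon)r}$. Hence $\alpha(\G,\oo)\le\beta^*\le\beta(\Phi)$.

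\subsection{Lower bound}\label{lower}
Counting the characters $\chi$ gives $b_r(\G)\gg q^{\rho r}$.

Let $\mathbf P=\mathbf L\mathbf N$ be a standard maximal parabolic subgroup. Grade $\g=\bigoplus\g_i$ by the coefficient of the omitted simple root. We choose $\mathbf P$ with $\dim\g_{-1}=\mu(\Phi)$, as follows. In types $A_{n-1}$, $B_n$, $C_n$, $D_n$ take the stabilizer of a subspace (isotropic in the last three types) of dimension $\lfloor n/2\rfloor$, $\lceil n/2\rceil$, $n$, $\lfloor n/2\rfloor$. In types $G_2$, $F_4$, $E_6$ take the Heisenberg parabolic. In types $E_7$, $E_8$ take $\mathbf L$ of type $A_6$, $D_7$.

Let $\dot w$ represent the longest element of the Weyl group of $\mathbf L$. Let $e$ be the isomorphism from $\g(\oo_m)$ onto the kernel of $\G(\oo_{2m})\to\G(\oo_m)$. By \eqref{orbits}, $b_{2m}(\G)$ counts the orbits of $\mathbf Q(\oo_{2m})$ on $\G(\oo_{2m})$, acting by $(b,b')g=bgb'^{-1}$. Consider the elements
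\[
g(Y,\tau)=e(Y)\,\tau\,\dot w,\qquad Y\in\g_{-1}(\oo_m),\ \tau\in\T(\oo_{2m}).
\]

\begin{lem}\label{inv}
The $\U(\oo_{2m})$-double coset of $g(Y,\tau)$ determines $Y$ and $\tau\bmod\pp^m$.
\end{lem}
\begin{proof}
Suppose that $u\,e(Y)\tau=e(Y')\tau'u'$, with $u\in\U$ and $u'\in\dot w\U\dot w^{-1}$. Both $u$ and $u'$ lie in $\mathbf P$, and their images in $\mathbf L$ lie in opposite maximal unipotent subgroups. Reducing modulo $\pp^m$ therefore gives $\tau\equiv\tau'$ and $u\in\mathbf N$ modulo $\pp^m$. So $\Ad(u)Y\equiv Y$ modulo $\g_{\ge0}$. As $e(\Ad(u)Y-Y')$ lies in $\mathbf P(\oo_{2m})$, we conclude that $Y=Y'$.
\end{proof}

Conjugation by $\T$ permutes the $g(Y,\tau)$, and acts on the pairs $(Y,\tau\bmod\pp^m)$ through $\T(\oo_m)$. So each $\mathbf Q$-orbit accounts for at most $|\T(\oo_m)|$ of these pairs, and $b_{2m}(\G)\ge q^{\mu(\Phi)m}$. Since $b_r(\G)$ is non-decreasing in $r$, Theorem~\ref{A} follows.\qed

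\section{Proof of Theorem~\ref{B}}
By Lemma~\ref{inv}, the $\B$-double coset of $g(Y,1)$ determines $Y$ up to the action of $\T(\oo_m)$. So $\G(\oo_{2m})$ has at least $q^{(\mu(\Phi)-\rho)m}$ such double cosets, which proves the lower bound.

For the upper bound let $\g$ now be the Lie algebra of $\mathbf H$, which agrees with the previous one over $\overline F$. Let $\Delta$ be its discriminant, the invariant polynomial restricting to $\prod_{\alpha\in\Phi}\alpha$. By Harish-Chandra's theorem \cite{HC}, the character of $V$ is a locally integrable function, and its product with the square root of the absolute value of the Weyl discriminant is locally bounded. So for large $m$ it is $\ll|\Delta(Y)|^{-1/2}$ at $\exp Y\in K_m$. The character of $V^{K_r}$ is its average over the cosets of $K_r$. Hence
\begin{equation}\label{L2}
\dim\End_K(V^{K_r})\le\dim\End_{K_m}(V^{K_r})\ll q^{dr}\int_{Y\equiv Y'\ (\pp^r)}|\Delta(Y)\Delta(Y')|^{-1/2}\,dY\,dY',
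\end{equation}
where $Y$ and $Y'$ range over $\log K_m$.

Take a common log resolution of $\Delta(Y)\Delta(Y')$ and the ideal of the diagonal in $\g\times\g$. For one of its divisors, let $A-1$, $B$ and $N$ be the orders of the Jacobian, of $\Delta(Y)\Delta(Y')$ and of the diagonal ideal. By \eqref{mono} and \eqref{L2} it suffices to prove that
\begin{equation}\label{goal}
A-B/2>0\qquad\text{and}\qquad A-B/2\ge(d-\beta(\Phi))N.
\end{equation}

Let $(Y,Y')\in\g_R^2$ be the point given by Lemma~\ref{lct}(2). Choose Borel subalgebras $\mathfrak b\ni Y$ and $\mathfrak b'\ni Y'$ over $\K$. This lifts $(Y,Y')$ to a point $z\in\widetilde\g^2(R)$, where $\widetilde\g=\{(\mathfrak b,Y)\mid Y\in\mathfrak b\}$. The Jacobian of $\widetilde\g\to\g$ is $\pm\det(\ad Y\mid\g/\mathfrak b)$, whose square is $\pm\Delta(Y)$. Hence $J(z)=A-B/2$. This number is positive, because the derivative of $z$ under $t\,d/dt$ reduces to zero.

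Now let $N>0$. Put $\mathfrak r=\mathfrak b\oplus\mathfrak b'$, and lift $(\mathfrak b,\mathfrak b')$ to $x\in\X(R)$. Let $\overline M_N\subseteq\overline M_0$ be the images of $\dd_N\subseteq\g_R^2$ in $\g_\K^2/\mathfrak r$. The tangent lattice at $z$ is an extension of $\overline M_0$ by $\mathfrak r\cap\g_R^2$. Since $(Y,Y')\in\dd_N$ and $\dd_N$ is $\Theta$-stable, $\Theta z$ meets $\mathfrak r\cap\g_R^2$ inside $\mathfrak r\cap\dd_N$. The image of $\Theta z$ in $\overline M_0$ is that of $\Theta x$, so its index is at least $[\overline M_0:\overline M_N]-\np(x,N)$. Therefore
\[
J(z)\ge[\g_R^2:\dd_N]-\np(x,N)\ge(d-\beta(\Phi))N
\]
by Theorem~\ref{C}. This proves \eqref{goal} and Theorem~\ref{B}.\qed

\end{document}
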